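\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Five Kempe classes contain almost all four-colorings\\ of the triangular lattice on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohar and Salas showed that the Wang--Swendsen--Koteck\'y algorithm for the
zero-temperature 4--state Potts antiferromagnet is not ergodic on the
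triangulations $T(3L,3M)$ of the torus. We determine the ergodic components
that carry the measure. For large $L$ and bounded aspect ratio, the
four-colorings of small winding meet exactly five Kempe classes, which are told
apart by explicit invariants. These five classes contain all but a fraction
$\exp(-cL^{1/6})$ of the four-colorings, and each has the full entropy of the
model. The classification also holds for three-colorings of the kagom\'e
lattice, where it was predicted by C\'epas and Akhmetiev.
\end{abstract}

\section{Introduction}

At zero temperature, the $q$-state Potts antiferromagnet on a graph is the
uniform measure on its proper $q$-colorings. On the triangular lattice the
value $q=4$ stands out. Baxter \cite{Baxter} computed the entropy by the Bethe
ansatz, and the height representation \cite{KH,MN} predicts a critical point.
The usual way to simulate the model is the Wang--Swendsen--Koteck\'y (WSK)
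algorithm \cite{WSK}. At zero temperature its moves are Kempe changes, so a run
never leaves the Kempe class of its initial state.

Mohar and Salas \cite{MS} found that the degree of a four-coloring modulo $12$
is a Kempe invariant. They deduced that the toroidal triangulation $T(3L,3M)$
has at least two classes when $3\le L\le M$. This leaves open how severe the
failure of ergodicity is. The colorings missed by a run from the three-coloring
could form one class, or could be spread over a growing number of them.
Enumerations for the closely related kagom\'e model show that the total number
of classes grows with the size \cite{Cepas}.

Our goal is to settle this for all colorings outside a set of very small
probability. In Section~\ref{sec.col} we attach to a four-coloring its
\emph{winding} $W$, a triple of vectors of $\Z^2$ with sum zero. When the degree
is $6$ modulo $12$, we also define a Kempe invariant $\iota(W)\in\Z_4$.

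\begin{theorem}\label{main}
Fix $A\ge1$. There are constants $c,C,L_0>0$ such that, whenever
$L_0\le L\le M\le AL$, the triangulation $T(3L,3M)$ has five distinct Kempe
classes $\K_*,\K_0,\K_1,\K_2,\K_3$ of four-colorings with these properties.
\begin{itemize}
\item[\rm(a)] A four-coloring with $\|W\|\le cL^{1/12}$ lies in $\K_*$ if its
degree is divisible by $12$, and in $\K_{\iota(W)}$ otherwise.
\item[\rm(b)] The fraction of four-colorings outside these five classes is at
most $\exp(-cL^{1/6})$.
\item[\rm(c)] Each of the five classes contains a fraction at least
$\exp(-CL^{3/2})$ of the four-colorings, and $\K_*$ contains a fraction at least
$\exp(-C\log^3L)$.
\end{itemize}
\end{theorem}

Thus, up to an error $\exp(-cL^{1/6})$ in total variation, the Potts measure is
a mixture of five equilibrium measures of the WSK algorithm. The proof
constructs an initial state for each of them.

Part (a) is combinatorial. Its main tool is an identity for the turning of Kempe
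chains, which shows that no coloring of small winding is jammed: Kempe changes
can always clear large regions and three-color them. Part (b) also needs the
fact that a typical coloring has small winding, and this comes from
integrability. Write $\lambda_*=\Gamma(1/3)/\Gamma(2/3)^2=1.46\ldots$ for
Baxter's constant.

\begin{theorem}\label{tail}
In the setting of Theorem~\ref{main}, the number of four-colorings with winding
$W$ is at most $L^C\lambda_*^{9LM}\exp(-c\|W\|^2)$. For $W=0$ it is at least
$\lambda_*^{9LM}\exp(-C\log^3L)$.
\end{theorem}

Section~\ref{sec.setup} fixes notation and reviews earlier work.
Section~\ref{sec.col} describes how Kempe changes act on windings.
Theorem~\ref{main}(a) is proved in Section~\ref{sec.small}.
Theorem~\ref{tail} and Theorem~\ref{main}(b) are proved in
Section~\ref{sec.typ}. Section~\ref{sec.further} contains part (c) and the
kagom\'e lattice, and Section~\ref{sec.sum} lists what remains open.

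\section{Basic setup}\label{sec.setup}

The triangular lattice has vertex set $\Z^2$ and edges in the three
\emph{positive directions} $(1,0)$, $(0,1)$, $(-1,-1)$. Distances and angles
refer to its drawing with unit equilateral faces. The \emph{type} of the vertex
$(x,y)$ is $x+y \bmod 3$, so types give the three-coloring. The triangulation
$T=T(3L,3M)$ is the quotient by the \emph{periods}, which are generated by
$(3L,0)$ and $(0,3M)$. Throughout, $L\le M\le AL$ and $L$ is large. The positive
constants $c,C$ may depend on $A$ and may change from line to line.

\subsection{Kempe changes}

All colorings are proper. A \emph{Kempe component} is a connected component of
the subgraph induced by two colors. A \emph{Kempe change} exchanges these two
colors on one component. Colorings joined by a sequence of such changes are
\emph{equivalent}, and the equivalence classes are the \emph{Kempe classes}.

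A four-coloring maps $T$ to the surface of a tetrahedron, and its \emph{degree}
is the degree of this map.

\subsection{What is known about the classes}

\begin{theorem}[Fisk \cite{Fisk}, Mohar and Salas \cite{MS}]\label{FMS}
Every four-coloring of $T$ has degree divisible by $6$. Those with degree
divisible by $12$ form exactly one Kempe class, which we call $\K_*$.
\end{theorem}

With more colors the dynamics is ergodic on large tori. This is due to Bonamy,
Bousquet, Feghali and Johnson \cite{BBFJ} for $q=6$, and to Cranston and Mahmoud
\cite{CM} for $q=5$. For $q=4$ there is an ergodic worm algorithm \cite{LDG},
whose moves are not Kempe changes.

The closest work to ours concerns three-colorings of the kagom\'e lattice, where
ergodicity also fails \cite{MS2}. C\'epas and Akhmetiev \cite{CA,CA2} studied the
dynamics induced on winding numbers and found polynomial invariants that separate
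five sectors. They argued that there is no further obstruction at low winding.
The number five, the dynamics of windings, and the existence of invariants beyond
the parity are therefore theirs. Section~\ref{sec.col} is our own formulation of
this algebraic layer. Our contribution is to prove that the colorings themselves
are classified in this way, and that the classification covers almost all of them.

\section{Four-colorings and their windings}\label{sec.col}

\subsection{Height functions}

We use the height representation of \cite{KH,MN}. Let
$\A=\{k\in\R^3:k_1+k_2+k_3=0\}$ and $\Lambda=\A\cap\Z^3$. The lines $k_i\in\Z$
cut $\A$ into triangles, called \emph{alcoves}. The \emph{type} of $k\in\Lambda$
is the common residue of $k_1-k_2$, $k_2-k_3$ and $k_3-k_1$ modulo $3$. Put
\[
v_1=(0,-1,1),\qquad v_2=(1,0,-1),\qquad v_3=(-1,1,0).
\]
A \emph{height function} is a type-preserving map
$\varphi=(k_1,k_2,k_3)\colon\Z^2\to\Lambda$ whose increment along each positive
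edge is some $v_a$. The index $a$ is the \emph{label} of the edge. Each face has
three different labels and is mapped onto an alcove.

Identify the four colors with $\Lambda/2\Lambda$, whose nonzero elements are
the classes of the $v_a$. Every four-coloring $f$ of $T$ then lifts to a height
function with $\varphi\equiv f\pmod{2\Lambda}$. The lift is unique up to
translation by the lattice $\Lambda_0$ of type-zero elements of $2\Lambda$.

Along each period, $\varphi$ increases by an element of $\Lambda_0$. Hence there
is a unique triple $W=(w_1,w_2,w_3)$ in $\Z^2$, with sum zero, such that the
increments of $k_1,k_2,k_3$ along the two basic periods are the entries of
\[
2(w_2-w_3),\qquad 2(w_3-w_1),\qquad 2(w_1-w_2).
\]
This is the \emph{winding} of $f$. We set $\|W\|=\max_a|w_a|$ and
$\det W=\det(w_1,w_2)$, and we call $W$ \emph{odd} if $\det W$ is odd. If a
horizontal and a vertical cycle of $T$ carry $n_a$ and $n_a'$ edges with label
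$a$, then
\begin{equation}\label{flux}
2w_a=(n_a-L,\;n_a'-M).
\end{equation}
The torus $\A/\Lambda_0$ has $24$ faces and maps to the tetrahedron with degree
$6$; it is the triangulation $T(6,2,2)$ of \cite{MS}. So $\deg f=\pm6\det W$.

The edges dual to those on which $k_i$ is not constant form disjoint curves, the
\emph{$i$-contours}, and one of them passes through each face. The parity of
$k_i$ splits the colors into two pairs, and hence splits the vertices of $T$ into
two sets. We call this the \emph{$i$-partition}. A Kempe change is \emph{of
family $i$} if it exchanges the colors of one of these two pairs.

We single out $i=3$ and write $h=k_1-k_2$. Then $h\equiv k_3\pmod 2$, and $h$
increases along the basic periods by $-6w_3$. Along a positive edge, $h$ changes
by $1$ or $-2$. The value $-2$ occurs exactly when $k_3$ is constant on the edge,
and then the edge is \emph{flat}.

A \emph{move} replaces a triple by $(w_1+\delta,w_2-\delta,w_3)$, where
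$\delta\in\Z^2$ and $\det(\delta,w_1-w_2)=0$, or acts in the same way on another
pair of entries. Transpositions of the entries are moves.

\begin{lemma}\label{kempe}
{\rm(a)} Two colorings with the same $i$-partition are equivalent.

{\rm(b)} A Kempe change acts on the winding by a move. If it is of family $3$,
the new lift can be chosen with the same function $h$.
\end{lemma}

\begin{proof}
(a) Each Kempe component is connected and bipartite, so it has only two
colorings with its pair of colors.

(b) By symmetry consider family $3$. The flat edges are unchanged, and hence so
are the increments of $h$ and the vector $w_3$. The residue of $h$ modulo $6$ is
fixed by the type and the $3$-partition, so a translation in $\Lambda_0$
restores $h$ itself. If $w_1\ne w_2$, some $3$-contour is non-contractible. It is
a contour before and after the change. The old and the new $w_1-w_2$ both vanish
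on its homology class, so they are parallel.
\end{proof}

\subsection{An invariant with four values}

Regard an odd triple $W$ as the matrix with columns $w_1,w_2$. The vector
$w_1-w_2$ is nonzero modulo $2$. A move on the first pair therefore multiplies it
by a ratio $\kappa$ of odd integers, and replaces $W$ by $WE(\kappa)$, where
\[
E(\kappa)=\frac12\begin{pmatrix}1+\kappa&1-\kappa\\1-\kappa&1+\kappa\end{pmatrix},
\qquad E(\kappa)E(\kappa')=E(\kappa\kappa'),\qquad \det E(\kappa)=\kappa .
\]
These matrices can be reduced modulo $4$. Let $G$ be the commutator subgroup of
$SL_2(\Z_4)$. It is normal in $GL_2(\Z_4)$. The quotient $SL_2(\Z_4)/G$ is cyclic
of order $4$, generated by
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Define
$\iota(W)\in\Z_4$ by
\[
W\,E(\det W)^{-1}\in S^{\iota(W)}G .
\]

\begin{proposition}\label{inv}
Moves preserve oddness and the value of $\iota$. Hence $\iota$ is a Kempe
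invariant of colorings with degree $6$ modulo $12$.
\end{proposition}

\begin{proof}
Any move multiplies $W$ on the right by $R^jE(\kappa)R^{-j}$, where
$R\in SL_2(\Z)$ permutes the triple cyclically. Since $R$ has order $3$, it lies
in $G$. So in $GL_2(\Z_4)/G$ the move multiplies $W$ by $E(\kappa)$. It also
multiplies $\det W$ by $\kappa$, and the two effects cancel.
\end{proof}

\subsection{Reduction of windings}

\begin{lemma}\label{arith}
An odd triple with $\|W\|\le b$ can be turned into the triple with matrix
$S^{\iota(W)}$ by moves, through triples of norm at most $Cb^4$.
\end{lemma}

\begin{proof}
Write $d=\det W$, so that $|d|\le b^2$. We alternate two steps.

\emph{Step 1: reducing the norm.} Two moves, with $\delta=w_1-w_2$ and then
$\delta=-w_2$, give
\[
(w_1,w_2,w_3)\to(2w_1-w_2,\,2w_2-w_1,\,w_3)\to(2w_1-w_2,\,w_2-w_1,\,-w_1).
\]
Up to order and a common sign, the result is $(w_1,\,w_2-2w_1,\,w_3+2w_1)$.
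Order the triple so that $w_1$ is shortest and
$\xi=\langle w_2-w_3,w_1\rangle/|w_1|^2\ge0$. The operation preserves $|d|$ and
changes $\sum_a|w_a|^2$ by $4(2-\xi)|w_1|^2$. Repeat it until $\xi\le2$.

The component of $w_2$ along $w_1$ is $\frac12(\xi-1)w_1$, so now
\[
|w_1|^2\le|w_2|^2\le\tfrac14|w_1|^2+d^2/|w_1|^2 .
\]
Hence $|w_1|^4\le 4d^2/3$ and $\|W\|\le C|d|$. If $|d|=1$, then $|w_1|=1$, and
$\xi$ is an odd integer, so $\xi=1$. Thus $w_1,w_2$ are orthonormal. After a
transposition if needed, $W$ is a power of $S$, and Proposition~\ref{inv}
identifies the exponent.

\emph{Step 2: reducing $|d|$ when $|d|>1$.} Two entries cannot both be divisible
by $d$, so we may assume that $w_3$ is not. Write $w_1-w_2=m\gamma$ with $\gamma$
primitive. Choose $\gamma'$ with $\det(\gamma,\gamma')=1$, and write
$w_2=x\gamma+y\gamma'$. Then $d=my$.

Make the move $\delta=j\gamma$, with $j\equiv3x+m\pmod{3y}$ chosen so that
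$m'=m+2j$ satisfies $|m'|\le3|y|$. The determinant becomes $m'y$, and
\[
w_2-w_3=(3x+m-j)\gamma+3y\gamma'
\]
becomes $3y$ times a primitive vector. As $3y$ is odd, a second move divides this
difference by $3y$. The new determinant is $m'/3$, and $|m'/3|\le|y|\le|d|$.

If equality held throughout, then $y=\pm d$, and after the first move both
$w_1-w_2$ and $w_2-w_3$ would be divisible by $3y$. This would make $w_3$
divisible by $d$. So $|d|$ decreases. Starting from $\|W\|\le C|d|$, the norms in
this step are at most $Cd^2$.
\end{proof}

\section{Colorings of small winding}\label{sec.small}

We now show that moves between small odd windings are realized by Kempe changes,
starting from any coloring.

Let $W$ be odd, with $\|W\|\le b$ and $b^3\le cL$ for a small constant $c$. A
\emph{guide} for $W$ is an affine map $\varphi^0=(k_1^0,k_2^0,k_3^0)$ from the
plane to $\A$, with the increments along periods that $W$ prescribes. Its singular
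values lie between $c/(bL)$ and $Cb/L$. The preimages of the alcoves, their sides
and their vertices are the \emph{cells}, \emph{walls} and \emph{corners}. Cells
have altitudes at least $cL/b$ and angles at least $c/b^2$, and each open cell
embeds in the torus.

\subsection{Model colorings}

\begin{lemma}\label{model}
For every guide there is a four-coloring with winding $W$ whose height function
satisfies $|\varphi-\varphi^0|\le C$. Moreover, a face at distance more than
$Cb^2$ from the walls is mapped to the alcove of its cell.
\end{lemma}

\begin{proof}
Give each corner the type of its image. We redraw the walls, periodically, as
internally disjoint lattice paths. Each path will use only the two types of its
endpoints, so it runs in a hexagonal subgraph of the lattice.

First move each corner by at most $2$ to a vertex of its own type, keeping the
walls straight. From each of the six edges at this vertex start a zigzag path,
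which alternates steps in the initial direction with steps turned $60^\circ$ to
the left. These six paths are disjoint and each uses two types. The pairs of types
alternate around the vertex, as they do for the six walls. So we can match paths
to walls, respecting cyclic order and types.

Let $r=C_1b^2$ with $C_1$ large; this is much less than the altitudes. Inside
radius $r$ of the corner, use the zigzag paths. Between radii $r$ and $2r$,
interpolate the polar angles linearly between those of the paths and those of the
walls. Outside the discs of radius $r$, different walls are now at distance at
least $cr/b^2\ge20$. There we replace each wall by a path of its hexagonal
subgraph that stays within distance $3$ of it, and we erase loops.

The new plane graph is isotopic to the graph of walls, so its regions correspond
to the cells. On each region, send every vertex to the vertex of the same type in
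the corresponding alcove. Two adjacent alcoves share exactly the two types used by
their common path, so the definitions agree. The result is a height function with
winding $W$. No wall has moved by more than $Cb^2$, which gives both estimates.
\end{proof}

\subsection{Folding}

Suppose that a \emph{base} alcove $p(\Delta)$ is assigned to each face $\Delta$.
The base will either be constant, or be the alcove containing the image of the
center of $\Delta$ under a guide. In the second case we translate the guide
slightly so that no center lies on a wall.

Let $m_i(\Delta)$ and $p_i(\Delta)$ be the minima of the $i$-th coordinate on the
alcoves $\varphi(\Delta)$ and $p(\Delta)$. Put
\[
\chi=2(m_1+m_2+m_3)+3,\qquad \chi^0=2(p_1+p_2+p_3)+3 .
\]
Both are $\pm1$, and they record which way the alcoves point. Call $\Delta$
\emph{bad} if $\varphi(\Delta)\ne p(\Delta)$, and \emph{inverted} if
$\chi\ne\chi^0$. Then
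\begin{equation}\label{turn}
\mathbf 1[\Delta\text{ is inverted}]
=\sum_{i=1}^3\chi(\Delta)\bigl(m_i(\Delta)-p_i(\Delta)\bigr).
\end{equation}

Draw contours through the centers of the faces, with the higher values of $k_i$ on
the left. The number $m_i$ is constant along an $i$-contour, and we call it the
\emph{level}. If $\chi(\Delta)=1$, then for each $i$ exactly one vertex of
$\Delta$ has the higher value of $k_i$. If $\chi(\Delta)=-1$, exactly one has the
lower value. Therefore \emph{all three contours through $\Delta$ turn by
$\chi(\Delta)\cdot60^\circ$ there}. Such turning angles also underlie the loop
weights in \cite{Baxter,Resh}.

So the sum of $\chi$ along a closed contour of the plane is $6$ or $-6$, according
as it runs counterclockwise or clockwise. The sum along a non-contractible contour
of $T$ is $0$. Consider also an arc of a contour that lies in a half-plane or a
disc and has both ends on its boundary. The sum along such an arc is bounded by
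$C$ in absolute value, as one sees by closing it up along the boundary to a simple
curve.

A \emph{fold} is the following operation. Let $j\in\Z$, and let $X$ be a finite
component of $\{k_i>j\}$ such that $p_i<j$ on all faces meeting $X$. Alternatively,
let $X$ be a finite component of $\{k_i<j\}$ such that $p_i\ge j$ on all those
faces. Reflect the values of $\varphi$ on $X$ in the line $k_i=j$. The neighbors of
$X$ have $k_i=j$, so the result is a height function.

For a coloring of $T$ and a guide, we fold all translates of $X$ at once. These are
disjoint and non-adjacent. Indeed, otherwise one would contain another, which is
impossible for distinct translates of a finite set. A fold preserves the winding
and the $i$-partition, and hence the Kempe class.

Each face that moves is reflected in a line separating its alcove from its base.
The sum of the squared distances between the centers of these two alcoves
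therefore decreases. So on $T$, or in a bounded region, every sequence of folds
terminates. Where no fold is available, the following hold.

\begin{itemize}
\item[(F1)] No counterclockwise closed $i$-contour of level $m$ has $p_i<m$ on all
faces on or inside it. No clockwise one has $p_i>m$ on all such faces.
\item[(F2)] If $\Delta$ is bad, and the base is constant on the faces sharing a
vertex with $\Delta$, then one of these faces is inverted.
\end{itemize}

For (F1), one could otherwise fold a component of $\{k_i>m\}$, respectively of
$\{k_i<m+1\}$, inside the contour. For (F2), suppose that none of these faces is
inverted. Adjacent faces with equal $\chi$ have the same alcove, so all of them
have one alcove. It differs from $p$ and has $\sum_i m_i=\sum_i p_i$. If $\chi=1$,
choose $i$ with $m_i>p_i$; the vertex of $\Delta$ with $k_i=m_i+1$ can be folded
alone. If $\chi=-1$, choose $i$ with $m_i<p_i$ and fold the vertex with $k_i=m_i$.

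\begin{lemma}\label{disc}
Suppose that the base is a constant $p$ on a disc of radius $r_0\ge C$, and that no
fold is available inside this disc. Let $B(r)$ be the number of bad faces with
center within distance $r$ of its center.
\begin{itemize}
\item[\rm(a)] For $r\le r_0-2$, we have
$B(r-2)\le C\sum_\Delta\sum_i|m_i(\Delta)-p_i|$, where $\Delta$ runs over the faces
meeting the circle of radius $r$.
\item[\rm(b)] If $B(r_0)\le cr_0^2$, then $B(2)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Sum \eqref{turn} over the faces with center in the disc of radius $r$, and group
the terms by contours. By (F1), closed contours contribute at most $0$. An arc of
level $m$ contributes at most $C|m-p_i|$. It ends at a face that meets the circle
and has the same level, and each face accounts for boundedly many arcs. This bounds
the number of inverted faces, and (F2) gives the claim.

(b) Let $a$ be the number of bad faces meeting the circle of radius $r$. The faces
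meeting this circle form an edge-connected set. If one of them is not bad, then
$|m_i-p_i|\le a$ on all of them, and (a) gives $B(r-2)\le Ca^2$. If all are bad,
then $a\ge cr$, and the same bound is trivial. Since $a\le B(r+1)-B(r-2)$, we get
\[
B(r+1)\ge B(r-2)+c\sqrt{B(r-2)} .
\]
If $B(2)\ge1$, then $\sqrt B$ grows at least linearly, which contradicts the
hypothesis when its constant is small.
\end{proof}

\begin{lemma}\label{relax}
Take any four-coloring with winding $W$ and any guide for $W$, and fold until no
fold is available. Then no face at distance at least $C\sqrt{bL}$ from the walls is
bad.
\end{lemma}

\begin{proof}
Sum \eqref{turn} over the faces of $T$. Consider an $i$-contour of $T$, and one
period of a lift of it, of level $m$. Evaluating $k_i^0$ at centers, we have
\[
m-p_i=\sum_{j\le m}\mathbf 1[k_i^0<j]-\sum_{j>m}\mathbf 1[k_i^0>j].
\]
The contribution of the contour is thus a signed sum, over $j$, of its turning
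inside a half-plane bounded by the line $k_i^0=j$.

If the lift crosses this line, the term is at most $C$ times the number of
crossings. Here we use that $k_i^0$ is periodic along the lift, because $k_i$ is.
Suppose next that the lift lies entirely in the half-plane. The term is $0$ for a
non-contractible contour. For a contractible one it is negative by (F1), since the
half-plane is convex.

The number of inverted faces is therefore at most $C$ times the number of crossings
between dual edges and walls. The walls have total length at most $CbL$ on the
torus, so this number is at most $CbL$. By (F2), there are at most $CbL$ bad faces.
Now apply Lemma~\ref{disc}(b) to discs of radius $C\sqrt{bL}$ inside the cells.
\end{proof}

\subsection{Realizing the moves}

\begin{proposition}\label{realize}
Let $f,f'$ be four-colorings whose windings $W,W'$ are odd and have norm at most
$b$, where $b^3\le cL$. If $W'=W$, or if $W'$ is obtained from $W$ by a move, then
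$f$ and $f'$ are equivalent.
\end{proposition}

\begin{proof}
By symmetry we may assume that $w_3=w_3'$, and that $w_1-w_2$ is parallel to
$w_1'-w_2'$ and at least as long. Choose guides for $W$ and $W'$ with the same
function $h^0=k_1^0-k_2^0$ and the same \emph{midline} $\{k_3^0=\frac12\}$. The
\emph{band} of each guide is the set where $|k_3^0-\frac12|\le\frac1{20}$. It has
width at least $cL/b$, and it projects to an embedded annulus of the torus.

\emph{Step 1: a common target.} Let $J$ be a large odd constant. Consider the guide
with the same $h^0$ and with third coordinate $J(k_3^0-\frac12)$, where $k_3^0$
belongs to the guide for $W$. Its winding is odd and has norm at most $CJb$. Let
$\varphi^*$ be its model coloring from Lemma~\ref{model}, with associated function
$h^*$.

The sets $\{k_3^*\le0\}$ and $\{k_3^*\ge1\}$ contain opposite half-planes. So there
is an infinite $3$-contour of level $0$. The vertices on its two sides project to
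non-contractible closed walks $\beta_0,\beta_1$ of flat edges, on which $h^*$ is
even and odd respectively. Since $|\varphi^*-\varphi^0|\le C$ for this guide, we can
fix $J$ so that both walks lie in the middle half of both bands.

We will transform $f$ into a coloring with $h=h^*$. The same argument applies to
$f'$, and then Lemma~\ref{kempe}(a) completes the proof.

\emph{Step 2: clearing the band.} Apply Lemma~\ref{relax} with the guide
$\varphi^0$ for $W$, and then with $\varphi^1=\varphi^0+(\frac14,-\frac14,0)$.
Consider a face with center in the band. Its two bases are equal or adjacent, and
both lie in the strip $0\le k_3\le1$.

For one of the two guides, the first coordinate of its center is at distance at
least $\frac18$ from $\frac12\Z$. All three coordinates are then at distance at
least $\frac18-\frac1{20}$ from $\Z$. So the face is at distance at least
$cL/b\ge C\sqrt{bL}$ from the walls of that guide. If this guide is $\varphi^1$, the
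face ends at its second base. If it is $\varphi^0$, the face reaches its first base,
and the later folds can only carry it to the second. Hence
\begin{equation}\label{band}
k_3\in\{0,1\}\quad\text{and}\quad|h-h^*|\le C\qquad\text{on the band.}
\end{equation}

\emph{Step 3: reaching $h^*$ in the band.} We use the flips of lozenge tilings, as
in \cite{Thurston}. Call a vertex $x$ a \emph{peak} if all its neighbors have
smaller $h$. Three of them then have the value $h(x)-2$ and are joined to $x$ by
flat edges. The other three, $y_1,y_2,y_3$, have the value $h(x)-1$ and
$k_3=k_3(x)\pm1$; the two signs give different colors. If $y_1,y_2,y_3$ have the same
color, then $x$ sees only two colors and can be recolored. This \emph{flip} is a
Kempe change. It lowers $h(x)$ by $3$ and makes $k_3(x)$ equal to $k_3(y_1)$.
Valleys are treated symmetrically.

Each edge allows one positive and one negative increment of $h$. So $h-h^*$, which
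is a multiple of $3$, does not decrease along an edge on which $h$ increases. From a
vertex with $h>h^*$, follow edges on which $h$ increases. Each step raises $h-h^0$ by
at least $\frac12$, because $h^0$ has small slope. So the walk stops at a peak with
$h>h^*$, after a number of steps bounded in terms of $|h-h^0|$ along it.

By \eqref{band}, every peak or valley in the interior of the band can be flipped.
Flip such peaks with $h>h^*$ and such valleys with $h<h^*$ as long as possible. This
reduces $\sum|h-h^*|$ and preserves \eqref{band}. At the end, the previous paragraph
shows that $h=h^*$ except within distance $C$ of the boundary of the band. In
particular, $h=h^*$ on $\beta_0$ and $\beta_1$.

\emph{Step 4: reaching $h^*$ everywhere.} The function $h-h^*$ is periodic. If it is
positive somewhere, there is a peak $x$ with $h(x)>h^*(x)$, and
$x\notin\beta_0\cup\beta_1$.

Suppose that two of $y_1,y_2,y_3$ have different colors and lie in the same Kempe
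component of family $3$. Join them by a path in that component and close it up
through $x$. Along this closed walk, $k_3$ changes by $\pm2$. The walk avoids the one
of $\beta_0,\beta_1$ on which $h$ has the parity of $h(x)$, so the two homology
classes are parallel. But $k_3$ does not change along that flat walk, a
contradiction.

Thus Kempe changes of family $3$, which leave $h$ unchanged, can give $y_1,y_2,y_3$
the same color. We then flip $x$. Valleys are handled in the same way. Each flip
reduces $\sum|h-h^*|$ and leaves $h$ unchanged on $\beta_0\cup\beta_1$, so we reach
$h=h^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For $j\in\Z_4$, let $\K_j$ be the class of a model coloring with winding $S^j$. The
five classes are distinct by Theorem~\ref{FMS} and Proposition~\ref{inv}. Colorings
with $\det W$ even lie in $\K_*$ by Theorem~\ref{FMS}.

Let $W$ be odd with $\|W\|\le cL^{1/12}$. Lemma~\ref{arith} joins it to
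$S^{\iota(W)}$ through triples whose norms are at most a small multiple of
$L^{1/3}$. Each of them is the winding of a model coloring, and
Proposition~\ref{realize} links consecutive ones.
\end{proof}

\section{The winding of a typical coloring}\label{sec.typ}

We use the $SU(3)$ vertex model behind Baxter's solution \cite{Resh,KR}. Its
inversion and fusion relations are classical tools for computing eigenvalues
\cite{Stroganov,KRS,KP}. We use them as inequalities, which hold for all eigenvalues.

\subsection{Transfer matrices}

An \emph{edge coloring} gives labels $1,2,3$ to the edges of $T$, distinct on each
face. Let $Z(n,n')$ count the edge colorings with label counts $n,n'$ as in
\eqref{flux}. The number of four-colorings with the corresponding winding is
$4Z(n,n')$. We write $Z_0$ for the \emph{balanced} case $n=(L,L,L)$, $n'=(M,M,M)$.

Let $P$ be the transposition of the factors of $\C^3\otimes\C^3$. Let $K$ be its
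partial transpose, so that $K^2=3K$. Define
\[
\lambda(u)=\frac{3\,\Gamma(1+\frac u3)\,\Gamma(\frac43-\frac u3)}
{\Gamma(1-\frac u3)\,\Gamma(\frac13+\frac u3)},\qquad
\ell^+(u)=\frac{P-u}{\lambda(u)},\qquad
\ell^-(u)=\frac{K-(\frac32-u)}{\lambda(\frac32-u)} .
\]
The function $\lambda$ is holomorphic and zero-free for $-1<\Re u<3$, and
$|\lambda(u)|\asymp|u|$ as $|\Im u|\to\infty$. Also $\lambda(1)=\lambda_*$, and
\begin{equation}\label{lam}
\lambda(u)\lambda(-u)=1-u^2,\quad
\lambda(u)\lambda(3-u)=u(3-u),\quad
\lambda(u)\lambda(u+1)=(u+1)\lambda(1-u).
\end{equation}

A \emph{ring} is a sequence of $N$ signs $e_1,\dots,e_N$. A \emph{twist} is a diagonal
$3\times3$ matrix $g$ with $\det g=1$, and we put $\tau=\max_a|\log|g_a||$. On
$(\C^3)^{\otimes N}$ define
\[
t(u)=\tr_0\bigl(g\,\ell^{e_1}_{01}(u)\cdots\ell^{e_N}_{0N}(u)\bigr),
\]
where $0$ is an auxiliary copy of $\C^3$. Let $\tilde t(u)$ be the same operator with
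all signs reversed and with twist $g^{-1}$. By the Yang--Baxter equation, all the
$t(u)$ and $\tilde t(u')$ commute \cite{KRS,KR}.

In a common triangular basis their diagonal entries are holomorphic functions
$\mu_k(u)$, $\tilde\mu_k(u)$. For unitary $g$ we have
$t(u)^\dagger=\tilde t(\frac32-\bar u)$, so these operators are normal and
$\tilde\mu_k(u)=\overline{\mu_k(\frac32-\bar u)}$.

The link with colorings uses the ring of $3L$ plus signs. In each unit square of
$\Z^2$, the bottom and right labels are distinct. They are repeated on the top and
left sides, either \emph{straight} (top equal to bottom) or \emph{turning} (left equal
to bottom). These are the nonzero entries of $P-1$, with signs $-1$ and $+1$
respectively.

Joining equal labels across the squares gives closed curves, which cross exactly at
the straight squares. The parity of the number of crossings is determined by the
homology classes of the three labels, that is, by $n$ and $n'$. Hence
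\begin{equation}\label{coef}
Z(n,n')=\lambda_*^{9LM}\,\Bigl|\text{coefficient of }g^{n'}\text{ in }
\Tr_n t(1)^{3M}\Bigr|,
\end{equation}
where $\Tr_n$ is the trace on the span of the words with label counts $n$.

\begin{lemma}\label{norm}
For every ring and twist, $\|t(u)\|\le3e^\tau$ when $0\le\Re u\le\frac32$. When
$0\le\Re u\le\frac12$,
\[
\|t(u+1)t(u)-\tilde t(u+\tfrac12)\|\le\varepsilon(\Im u),\qquad
\varepsilon(x)=6\exp\bigl(2\tau-cNe^{-2\pi|x|/3}\bigr).
\]
The same bounds hold with $t$ and $\tilde t$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{lam}, both $\ell^\pm(u)$ are unitary on $\Re u=0$. Transposition in the site
turns $\ell^\pm(u)$ into $\ell^\mp(\frac32-u)$, which is unitary on $\Re u=\frac32$.
Transposing $t(u)$ does not change its norm. So the first bound holds on both lines,
and the Phragm\'en--Lindel\"of principle extends it to the strip.

The product $t(u+1)t(u)$ is a trace over two auxiliary spaces. Write $P_1,P_2$ and
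$K_1,K_2$ for the operators coupling them to one site, and $\Pi$ for their
transposition. Then $P_1P_2=P_2\Pi=\Pi P_1$ and $K_1K_2=K_1\Pi=\Pi K_2$. It follows
that the site operator $\ell_1^\pm(u+1)\ell_2^\pm(u)$ preserves the symmetric
auxiliary subspace.

The quotient is the dual of $\C^3$. On it, $P_1+P_2$ acts as $1-K$, and $K_1+K_2$ acts
as $1-P$. Using the last identity in \eqref{lam}, the site operator on the quotient is
$\ell^\mp(u+\frac12)$. On the symmetric subspace it is
\[
\sigma^+(u)=\frac{u\,(u+1-P_1-P_2)}{\lambda(u)\lambda(u+1)},\qquad
\sigma^-(u)=\sigma^+(\tfrac12-u)^{\mathsf T},
\]
where $\mathsf T$ is transposition in the site. So the difference in the statement is
the transfer matrix $s(u)$ built from the $\sigma^\pm$.

On the symmetric subspace, $P_1+P_2$ has eigenvalues $2,-1$, and $K_1+K_2$ has
eigenvalues $0,4$. By \eqref{lam}, the $\sigma^\pm(u)$ are unitary on
$\Re u=-\frac12$, and their transposes are unitary on $\Re u=1$. Thus
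$\|s(u)\|\le6e^{2\tau}$ between these lines.

Each plus site gives $s$ a zero at $0$, and each minus site gives it a zero at
$\frac12$. Divide by the corresponding $N$ Blaschke factors of this strip, which has
width $\frac32$. Each has modulus at most $\exp(-ce^{-2\pi|\Im u|/3})$ when
$0\le\Re u\le\frac12$. This proves the second bound.
\end{proof}

\subsection{The upper bound}

Below, $\Omega$ is a fixed compact subset of $\{0<\Re u<\frac32\}$, and constants may
depend on it.

\begin{lemma}\label{eig}
Every eigenvalue satisfies $|\mu(1)|\le\exp(C(1+\tau^2)/N)$. If $g$ is unitary, then
$|\mu(u)|\le e^{C/N}$ on $\Omega$.
\end{lemma}

\begin{proof}
For $j=1,2$ let
$G_j(x)=\log\max\{1,|\mu(\frac j2+ix)|,|\tilde\mu(\frac j2+ix)|\}$, a bounded function.
Apply the Poisson inequality to $\log|\mu|$ and $\log|\tilde\mu|$ in the strip of width
$1$ centered on $\Re u=\frac j2$. Each side has kernel $\kappa(x)=1/(2\cosh\pi x)$, of
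mass $\frac12$. Lemma~\ref{norm} bounds the product of the two boundary values by
$e^{G_j}+\varepsilon$. Hence
\[
G_j\le\kappa*G_j+\kappa*\log(1+\varepsilon).
\]
Iterate this inequality. The kernel $\sum_{m\ge1}\kappa^{*m}$ has Fourier transform
$1/(2\cosh\frac\omega2-1)$, so it is at most $Ce^{-2\pi|x|/3}$. The substitution
$v=Ne^{-2\pi|y|/3}$ gives
\[
\int e^{-2\pi|y|/3}\log(1+\varepsilon(y))\,dy\le C(1+\tau^2)/N .
\]
Therefore $G_j(x)\le Ce^{2\pi|x|/3}(1+\tau^2)/N$. This proves the first claim. By the
Poisson inequality it also proves the second when $\frac12\le\Re u\le1$.

Now let $g$ be unitary and $\Re u<\frac12$. Put $a=|\mu(ix)|\le3$ and
$a'=|\mu(1+ix)|=|\tilde\mu(\frac12+ix)|$, so that $aa'\le a'+\varepsilon$. In the strip
$0<\Re u<1$, the Poisson kernels of the two sides at $u$ have the form $q\pi_1$ and
$\pi_1$. Here $1\le q(x)\le C$ and $\pi_1(x)\le Ce^{-\pi|x|}$.

If $a\le1$, then $a^qa'\le a'$. If $a>1$, then
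$a^qa'\le a'+C(a-1)a'\le a'+C\varepsilon$. So
\[
\log|\mu(u)|\le\int\pi_1\,\bigl(G_2+\log(1+C\varepsilon)\bigr)\le C/N .
\]
The case $\Re u>1$ is symmetric.
\end{proof}

\begin{lemma}\label{sum}
Fix $\theta>0$ and let $N\ge2$. For unitary $g$ and $u\in\Omega$ we have
$\sum_k|\mu_k(u)|^{\theta N}\le N^C$, where $C$ depends on $\theta$.
\end{lemma}

\begin{proof}
Let $I$ be the segment $\{\frac34+ix:|x|\le1\}$. Let $H_N(m)$ be the supremum of
$\sum_k|\mu_k(u)|^m$ over rings of $N$ sites, unitary twists, and $u\in I$. On $I$ we
have $t^\dagger=\tilde t$. So for even $m$ the sum is $\Tr(t\tilde t)^{m/2}$, a
contraction of operators $\ell^\pm(u)$ on an $N\times m$ torus.

Each $\ell^\pm$ is symmetric in its two factors, so we may read this contraction by
columns. It becomes the trace of a diagonal unitary matrix times $N$ factors. Each
factor is the untwisted transfer matrix of an alternating ring of $m$ sites, or its
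adjoint. H\"older's inequality for Schatten norms gives $H_N(m)\le H_m(N)$.

By Lemma~\ref{eig}, $H_N(m)\le e^{C(m-m')/N}H_N(m')$ for $m'\le m$. So we may assume
$\theta\le\frac12$. If $m\ge2$ is the largest even integer not exceeding $\theta N$, then
\[
H_N(\theta N)\le CH_N(m)\le CH_m(N)\le CH_m(\theta m).
\]
Iterating $O(\log N)$ times gives $H_N(\theta N)\le N^C$.

For general $u\in\Omega$, use harmonic measure in a slightly larger compact rectangle
slit along $I$. Together with Lemma~\ref{eig} it gives
$\log|\mu_k(u)|\le\omega\int_I\log|\mu_k|\,d\nu+C/N$. Here $\omega\ge c$, and the
probability measure $\nu$ does not depend on $k$. Jensen's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{upper}
$Z(n,n')\le L^C\lambda_*^{9LM}\exp\bigl(-c\sum_a(n_a-L)^2-c\sum_a(n_a'-M)^2\bigr)$.
\end{proposition}

\begin{proof}
Take $N=3L$ and $g=g_0\operatorname{diag}(e^\xi,e^{-\xi},1)$ with $g_0$ unitary. Let
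$r_1(\xi)\ge r_2(\xi)\ge\cdots$ be the moduli of the eigenvalues of $t(1)$. The function
$\log(r_1\cdots r_j)$ is the logarithm of the spectral radius of an exterior power, so it
is subharmonic in $\xi$. Apply the Poisson inequality in $0\le\Re\xi\le2\tau$, with
Lemma~\ref{eig} on the right side. For every $j$ this gives
\[
\sum_{k\le j}\log r_k(\tau)\le\sum_{k\le j}
\Bigl(\tfrac12\,\mathbb E\log r_k(iY)+C(1+\tau^2)/N\Bigr),
\]
where $Y$ is a real random variable. By weak majorization, Jensen's inequality and
Lemma~\ref{sum},
\[
\sum_kr_k(\tau)^{3M}\le e^{C(1+\tau^2)}\,\mathbb E\sum_kr_k(iY)^{3M/2}\le L^Ce^{C\tau^2}.
\]
Extract the coefficient in \eqref{coef} by averaging over $g_0$. We get
$Z(n,n')\le L^C\lambda_*^{9LM}\exp(C\tau^2-\tau(n_1'-n_2'))$ for all $\tau>0$. Now
optimize over $\tau$, permute the labels, and exchange rows with columns.
\end{proof}

\subsection{One large eigenvalue}

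\begin{lemma}\label{bethe}
Consider the ring of $N=3L$ plus signs. For a set of unitary twists of Haar measure at
least $c$, some eigenvalue with label counts $(L,L,L)$ satisfies
$|\mu(\frac34)|\ge\exp(-C\log^2N/N)$.
\end{lemma}

\begin{proof}
Take $g_a/g_{a+1}=e^{-2\pi i\alpha_a}$ with $0<\alpha_1,\alpha_2<\frac18$. We construct a
solution of the nested Bethe equations \cite{KR} by minimizing a version of the action of
Yang and Yang \cite{YY}.

\emph{Step 1: real roots.} Put $\theta_m(x)=\frac1\pi\arctan(2x/m)$. For real numbers
$x_1\le\dots\le x_{2L}$ and $y_1\le\dots\le y_L$, define
\begin{align*}
\zeta_1(x)&=N\theta_1(x)-\textstyle\sum_j\theta_2(x-x_j)+\sum_l\theta_1(x-y_l)+\alpha_1,\\
\zeta_2(x)&=\textstyle\sum_j\theta_1(x-x_j)-\sum_l\theta_2(x-y_l)+\alpha_2 .
\end{align*}
We want
\begin{equation}\label{BE}
\zeta_1(x_j)=j-\tfrac{2L+1}2,\qquad\zeta_2(y_l)=l-\tfrac{L+1}2 .
\end{equation}
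Let $\mathcal A$ be convolution with the matrix
$\left(\begin{smallmatrix}\theta_2'&-\theta_1'\\-\theta_1'&\theta_2'\end{smallmatrix}\right)$.
Since $\widehat{\theta_m'}=e^{-m|\omega|/2}$, we have $1+\mathcal A\ge\frac34$ on $L^2$. The
solution of $(1+\mathcal A)\rho=(\theta_1',0)$ is
\[
\rho_a(x)=\frac{\sin(\pi a/3)}{3\,(\cosh(2\pi x/3)-\cos(\pi a/3))},\qquad
\hat\rho_a(\omega)=\frac{\sinh((3-a)\omega/2)}{\sinh(3\omega/2)} .
\]
Set $F_1(x)=\frac12\sum_j\operatorname{sgn}(x-x_j)$, and define $F_2$ likewise from the
$y_l$. Let $F_a^*(x)=N\int_0^x\rho_a$ and $D=F-F^*$. Then $D$ decays exponentially and
$\zeta=F^*-\mathcal AD+\alpha$. Consider
\[
\mathcal E=\tfrac12\langle D,(1+\mathcal A)D\rangle-\int(\alpha_1D_1+\alpha_2D_2).
\]
We have $|D_a|\le D_a^2+\dist(D_a,\Z)$ and
$\dist(D_a,\Z)\le\min(1,CNe^{-2\pi|x|/3})$. Hence
$\mathcal E\ge\frac14\|D\|_2^2-C\log N$. As $\|D\|_2\to\infty$ when a root goes to
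infinity, $\mathcal E$ has a minimum. Placing the roots at the quantiles of $\rho_a$ gives
$\mathcal E\le C\log N$. So at the minimum $\|D\|_2^2\le C\log N$.

The derivative of $\mathcal E$ with respect to a root is the difference of the two sides of
its equation in \eqref{BE}. This also holds for one-sided derivatives that respect the
ordering. If $x_j=\dots=x_{j'}$ were a maximal tie with $j<j'$, minimality would give
$j'-\frac{2L+1}2\le\zeta_1(x_j)\le j-\frac{2L+1}2$, which is absurd. The same applies to the
$y_l$. So the roots in each group are distinct and satisfy \eqref{BE}.

Put $Q_1(u)=\prod_j(u-\frac12-ix_j)$ and $Q_2(u)=\prod_l(u-1-iy_l)$. Equations \eqref{BE}
imply that the following sum has no poles:
\begin{equation}\label{Lam}
g_1(1-u)^N\frac{Q_1(u+1)}{Q_1(u)}
+g_2(-u)^N\frac{Q_1(u-1)\,Q_2(u+1)}{Q_1(u)\,Q_2(u)}
+g_3(-u)^N\frac{Q_2(u-1)}{Q_2(u)} .
\end{equation}

\emph{Step 2: the sum \eqref{Lam} is an eigenvalue of $\lambda(u)^Nt(u)$.} A
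\emph{quasi-exponential} with base $q$ is $q^z$ times a polynomial in $z$. Write
$\Wr(Y_1,\dots,Y_m)=\det(Y_a(z-j+1))_{a,j}$. We use the following case of a theorem of Mukhin,
Tarasov and Varchenko \cite[Section 5]{MTV}.

Let $g$ have distinct entries. Let $Y_1,Y_2,Y_3$ be quasi-exponentials of degree $L$ with
bases $g_3,g_2,g_1$, whose Wronskian is a nonzero multiple of $(z+1)^N$. Write their common
recurrence as $Y(z)-U_1Y(z-1)+U_2Y(z-2)-U_3Y(z-3)=0$. Then the operators
$\tr_0\bigl(g\prod_j(P_{0j}+z)\bigr)$ have a common eigenvector with label counts $(L,L,L)$
and eigenvalue $z^NU_1(z)$.

We construct the $Y_a$ as in \cite{MV}. Let $X,Y$ be quasi-exponentials such that $X/Y^2$ has
base different from $1$. Suppose that the zeros of $Y$ are simple and that no two differ by
$1$. By partial fractions, $X=\Wr(Y,\tilde Y)$ for a quasi-exponential $\tilde Y$, provided that
\begin{equation}\label{res}
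X(z)Y(z+1)+X(z+1)Y(z-1)=0\quad\text{at every zero $z$ of $Y$.}
\end{equation}
Put $Y_1=g_3^zQ_2(-z-1)$ and $X_{12}=(g_2g_3)^zQ_1(-z-1)$. Absence of poles in \eqref{Lam} is
exactly condition \eqref{res} for the two pairs $(X,Y)=(X_{12},Y_1)$ and
$(Y_1(z-1)(z+1)^N,X_{12})$. We obtain $Y_2$ and $X_{13}$ with
\[
\Wr(Y_1,Y_2)=X_{12},\qquad \Wr(X_{12},X_{13})=Y_1(z-1)(z+1)^N .
\]
At a zero $z$ of $Y_1$, the second equation shows that $(X_{13}(z),X_{13}(z+1))$ is
proportional to the nonzero vector $(X_{12}(z),X_{12}(z+1))$. So \eqref{res} holds for
$(X_{13},Y_1)$ too, and $X_{13}=\Wr(Y_1,Y_3)$ for some $Y_3$. Jacobi's identity gives
$\Wr(Y_1,Y_2,Y_3)=(z+1)^N$, and all three degrees equal $L$. Factoring the recurrence along
$Y_1$, $Y_2$, $Y_3$ shows that $z^NU_1(z)$ is \eqref{Lam} with $u=-z$.

\emph{Step 3: its size.} At $u=\frac14$, estimate each root factor separately. The second and
third terms of \eqref{Lam} are at most $(25/243)^L$ and $(7/81)^L$ times the first in modulus.
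The logarithm of the modulus of the first is
\[
N\log\tfrac34+\sum_j\eta(x_j)=N\Bigl(\log\tfrac34+\int\eta\rho_1\Bigr)-\int\eta'D_1,
\qquad\eta(x)=\tfrac12\log\frac{9/16+x^2}{1/16+x^2}.
\]
Here $\hat\eta=2\pi e^{-|\omega|/2}\sinh(\omega/4)/\omega$. By Parseval's identity and
Malmst\'en's formula for $\log\Gamma$, the bracket equals $\log\lambda(\frac14)$.

It remains to bound $\int\eta'D_1=\langle\psi,(1+\mathcal A)D\rangle$, where
$\psi=(1+\mathcal A)^{-1}(\eta',0)$. Up to sign, $\psi_a(x)=2\pi\Im\rho_a(x+\frac i4)$. So
$\psi_a$ is odd, and $|\psi_a|+|\psi_a'|\le Ce^{-2\pi|x|/3}$. Since
$(1+\mathcal A)D=F-\zeta+\alpha$, we must bound $\sum_a\int\psi_a(F_a-\zeta_a)$.

Define $x_0$ by $Ne^{-2\pi x_0/3}=\log N$. By Cauchy--Schwarz, the first two derivatives of
$\mathcal AD$ are $O(\sqrt{\log N})$. So on $[-x_0,x_0]$ we have
$\zeta_a'\asymp Ne^{-2\pi|x|/3}$ and $|\zeta_a''|\le C\zeta_a'$. Each group has roots in
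$[x_0-1,x_0]$ and in $[-x_0,1-x_0]$, as otherwise $\|D\|_2\ge c\log N$.

Between the extreme roots of group $a$ in $[-x_0,x_0]$, equations \eqref{BE} show that
$F_a-\zeta_a$ is a periodic sawtooth function of $\zeta_a$ with mean zero. On this interval
$\psi_a/\zeta_a'$ and its derivative are $O(1/N)$. Integration by parts bounds its contribution
by $C\log N/N$. By Cauchy--Schwarz, the rest of the line contributes at most
$Ce^{-2\pi x_0/3}(1+\|D\|_2)\le C\log^2N/N$.

Hence $|\mu(\frac14)|\ge\exp(-C\log^2N/N)$. By Lemma~\ref{eig}, $|\mu|\le e^{C/N}$ on a fixed
disc containing $\frac14$ and $\frac34$. The Schwarz--Pick lemma transfers the lower bound to
$\frac34$.
\end{proof}

\subsection{The lower bound}

The trace in \eqref{coef} has complex terms, so one large eigenvalue does not bound it directly.
We deform it to a sum whose main terms are positive.

\begin{proposition}\label{lower}
$Z_0\ge\lambda_*^{9LM}\exp(-C\log^3L)$.
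\end{proposition}

\begin{proof}
With Haar measure on unitary twists and $n=(L,L,L)$, put
\[
\Phi(z)=\int\Tr_n\bigl(t(1-3z)\,t(1+z)\,t(1-z)\bigr)^M\,dg .
\]
By Lemma~\ref{sum}, $|\Phi|\le L^C$ on a fixed complex neighborhood of $[0,\frac14]$. At
$z=\frac14$, Lemma~\ref{norm} gives
\[
\mu(\tfrac14)\mu(\tfrac54)\mu(\tfrac34)=|\mu(\tfrac34)|^2+O(e^{-cL}).
\]
Eigenvalues with $|\mu(\frac34)|^2\ge e^{-cL/2}$ thus contribute
$(1+o(1))|\mu(\frac34)|^{2M}$. All the others together contribute $O(e^{-c'L^2})$. By
Lemma~\ref{bethe}, $|\Phi(\frac14)|\ge\exp(-C\log^2L)$.

The disc $|z|\le L^{-5}$ has harmonic measure at least $c/\log L$ as seen from $\frac14$. By the
two-constants theorem,
\begin{equation}\label{remez}
\max_{|z|\le L^{-5}}|\Phi(z)|\ge\exp(-C\log^3L).
\end{equation}

For such $z$, expand $P-u=u(P-1)+(1-u)P$ in each square. The term $P$ \emph{smooths} the square:
it deletes the diagonal and joins bottom to left and right to top, with no condition on the two
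labels. Let $Z_0(\mathcal S)$ count balanced configurations in which the squares of $\mathcal S$
are smoothed. Then
\[
|\Phi(z)|\le C\lambda_*^{-9LM}\sum_{\mathcal S}(C|z|)^{|\mathcal S|}Z_0(\mathcal S).
\]
We claim that $Z_0(\mathcal S)\le CL^2Z_0(\mathcal S\setminus\{q\})$ for $q\in\mathcal S$. The sum
is then at most $Z_0(1+CL^2|z|)^{9LM}\le CZ_0$, and \eqref{remez} proves the proposition.

To prove the claim, work in the dual graph. Direct each edge from the face above a diagonal to the
face below a diagonal; smoothing respects these directions. At $q$ two strands cross the deleted
diagonal in the same direction. If their labels differ, we restore the diagonal with the third label.

Suppose that both have label $a$, and pick $a'\ne a$. Orient the cycles with labels in $\{a,a'\}$
along their $a$-edges and against their $a'$-edges. By balance their total homology class is zero,
so they are the level lines of an integer-valued function on the torus. The two strands at $q$ have
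different levels.

If the cycle through the first strand is contractible, exchange $a$ and $a'$ on it. If not, another
cycle of the same level has the opposite homology class, and we exchange the labels on both. The
configuration stays balanced, and the two strands now differ, so the diagonal can be restored. To
invert this map one only has to specify at most one extra cycle and the case used. This proves the
claim.
\end{proof}

Theorem~\ref{tail} follows from \eqref{flux} and Propositions~\ref{upper} and~\ref{lower}. There are
at most $CL^4$ possible windings. So the fraction of four-colorings with $\|W\|\ge b$ is at most
\[
\exp(C\log^3L-cb^2).
\]
Taking $b=cL^{1/12}$ and using part (a) proves Theorem~\ref{main}(b).

\section{Further results}\label{sec.further}

\subsection{The entropy of the five classes}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
By Theorem~\ref{tail}, there are at most $L^C\lambda_*^{9LM}$ four-colorings in all. The bound for
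$\K_*$ follows from the case $W=0$.

For $\K_j$, start from the model coloring with winding $S^j$, and let $l=\lceil\sqrt L\rceil$. By
Proposition~\ref{lower}, at least $\lambda_*^{9l^2}e^{-Cl}$ balanced edge colorings of $T(3l,3l)$
agree on the first row and column. Place them independently on the blocks of a grid. Given a cell
with alcove $p$, this yields height functions of the plane that stay within $Cl$ of $p$.

Let $r=C_1l$ with $C_1$ large. Draw a closed curve inside the cell at distance $2r$ from its
boundary. Fold toward $p$ within distance $r$ of this curve for as long as possible. Folds keep the
heights within $Cl$ of $p$. By Lemma~\ref{disc}(a), each disc of radius $r/2$ centered on the curve
contains at most $Clr$ bad faces. By Lemma~\ref{disc}(b), all faces meeting the curve are therefore
mapped to $p$.

The model coloring also maps these faces to $p$, so we can replace it inside the curve by the new
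height function. Do this in every cell. The winding is unchanged, so the result lies in $\K_j$ by
part (a). All blocks except $O(L/l)$ are retained intact. This gives at least
$\lambda_*^{9LM}\exp(-CLl-CL^2/l)$ distinct colorings.
\end{proof}

\subsection{The kagom\'e lattice}

The edge colorings of $T$ are the three-colorings of a kagom\'e lattice on the torus. A Kempe change
now exchanges two labels along a single contour. Define the winding by $w_a=(n_a-L,\,n_a'-M)$, without
the factor $2$ of \eqref{flux}. The next result confirms the picture of C\'epas and Akhmetiev
\cite{CA}.

\begin{theorem}
For $L_0\le L\le M\le AL$, the three-colorings of this kagom\'e lattice with $\|W\|\le cL^{1/12}$ meet
exactly five Kempe classes. One consists of all colorings with $\det W$ even, and the other four are
distinguished by $\iota(W)$. Together they contain all but a fraction $\exp(-cL^{1/6})$ of the colorings.
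\end{theorem}

\begin{proof}
Edge colorings lift to height functions whose increments along periods are arbitrary type-zero elements
of $\Lambda$. Two edge colorings with the same $i$-contours are equivalent. Kempe changes act on windings
by moves, by the proof of Lemma~\ref{kempe}. With this, Sections~\ref{sec.col} and~\ref{sec.small} apply
to odd windings, except for Step~4 of Proposition~\ref{realize}.

In that step, three pieces of $3$-contours pass the peak $x$. Suppose that two of them lie on one contour,
with $x$ on the high side of one and on the low side of the other. Follow the contour between them and
close it up through $x$. Along this closed curve $k_3$ changes by $\pm1$, yet the curve avoids the flat
walk $\beta_0$. This is impossible. So Kempe changes can give the three non-flat edges at $x$ the same
label, and $x$ can be flipped.

Now let $\det W$ be even. Then some difference, say $w_1-w_2$, equals $m\gamma$ with $m$ even and $\gamma$
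primitive. While $m\ne0$, exchanging labels on a suitable non-contractible contour reduces $|m|$ by $2$.
So we can make $w_1=w_2$, and then all $w_a$ are multiples of one primitive vector.

The same operation reduces $\sum_a|w_a|^2$ whenever two of the multipliers differ by at least $2$. Since
they sum to zero, we reach $W=0$. Such an edge coloring comes from a four-coloring of degree zero, and
Theorem~\ref{FMS} applies. Finally, Propositions~\ref{upper} and~\ref{lower} were proved for edge colorings,
and they give the last assertion.
\end{proof}

\section{Summary and open problems}\label{sec.sum}

On a large torus of bounded aspect ratio, the WSK algorithm for the zero-temperature 4--state
antiferromagnet has five ergodic components that together carry almost all of the measure. The degree modulo
$12$ separates one of them, and an invariant with values in $\Z_4$ separates the other four. The same holds
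for three colors on the kagom\'e lattice.

We have not determined the weights of the five classes. The Gaussian description of the heights
\cite{KH,Cepas} suggests that each weight has a positive limit, depending on the shape of the torus. Our lower
bounds are far weaker. Nor have we shown that local observables have the same limit in all five classes. That
statement would make the non-ergodicity harmless for bulk quantities.

The exponent $1/12$ comes from crude estimates in Lemma~\ref{arith} and Section~\ref{sec.small}, and we do not
expect it to be sharp. It is also open whether the algorithm equilibrates in polynomial time inside $\K_*$ when
started from the three-coloring.

\end{document}
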